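\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{Thm}{Theorem}
\newtheorem{Le}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of $L^q$ estimates for non-diagonal systems]
{A short proof of the gradient $L^q$ estimate for non-diagonal elliptic
systems with the splitting condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}\v{c}ek, Kalousek, Kaplick\'y and M\'acha proved gradient $L^q$
estimates, in a range of $q$ that extends beyond $p+2$, for elliptic systems
with $p$-growth whose asymptotic operator satisfies a splitting condition. We
give an elementary and self-contained proof of their theorem. Everything we
need about the comparison problem comes from the energies of two explicit
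competitors, a homogeneous extension and a localized translation. The proof
uses no H\"older regularity theorem, second weak derivatives, fractional
spaces, maximal functions or iteration of exponents, and it is the same for
$p<2$ and $p\ge2$. It also shows that the uniform $p$-convexity of the
asymptotic potential can be weakened to convexity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open, $d\ge2$, $N\ge1$ and $1<p<\infty$. We study
distributional solutions $v\in W^{1,p}_{loc}(\Omega;\R^N)$ of the system
\begin{equation}\label{eqn}
-\diver\cA(x,\nabla v)=-\diver G\quad\text{in }\Omega,
\end{equation}
where the Carath\'eodory map $\cA:\Omega\times\R^{N\times d}\to\R^{N\times d}$
satisfies
\begin{equation}\label{growth}
|\cA(x,\eta)|\le\alpha_1(1+|\eta|^{p-1}),\qquad
\cA(x,\eta)\cdot\eta\ge\alpha_0|\eta|^p-\alpha_1
\end{equation}
with positive constants $\alpha_0,\alpha_1$. The question is for which $q>p$
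the condition $G\in L^{q/(p-1)}_{loc}$ forces $\nabla v\in L^q_{loc}$.

The usual method goes back to Iwaniec \cite{Iw83} and to Caffarelli and Peral
\cite{CP}. On small balls one compares $v$ with a solution $u$ of a homogeneous
autonomous system, and the integrability of $\nabla u$ determines the range of
$q$. For the $p$-Laplace system $\nabla u$ is locally bounded and every finite
$q$ is allowed; see \cite{St} for recent work on problems asymptotic to this
one. For general uniformly $p$-monotone systems the method leads to the
exponent $dp/(d-2)$, see \cite[Section~7]{KM}, which tends to $p$ as the
dimension grows.

Bul\'{\i}\v{c}ek, Kalousek, Kaplick\'y and M\'acha \cite[Theorem~1]{BKKM}
showed that under a splitting condition one can go beyond $p+2$ in every
dimension. Their proof, the only one we know of, rests on three earlier
results: the H\"older continuity theorem of Bul\'{\i}\v{c}ek and Frehse
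\cite{BF}, the $W^{1,2}$ estimate for $|\nabla u|^{(p-2)/2}\nabla u$ obtained
with the lemmas of \cite{DE}, and a version of the Caffarelli--Peral lemma.
The first two are interpolated in Nikolski\u{\i} spaces, by one iteration for
$p\ge2$ and a different one for $p<2$.

We keep the comparison with a frozen problem, but use none of these three
results. Let $f$ be the frozen potential. We work only with the scalar function
$\sqrt{f(\nabla u)}$. One competitor bounds its averages on small balls, and a
second one bounds its distance from these averages. Together they bound the
energy above a given level, and this is all that the covering argument
requires.

Each device has a history. Comparison with a homogeneous extension is a
classical way to obtain monotonicity formulas, see e.g.\ \cite{SU}. Under the
hypotheses of \cite{BKKM}, the energy decay that we derive from it is due to
\cite{BF}, where it is proved by weighted estimates. Deducing regularity from
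the fact that a translation costs only quadratic energy is an idea of Brenier
\cite{Br}, applied to degenerate elliptic problems by Santambrogio \cite{Sa}.
The combination of the two bounds is a weak form of the inequality of Adams
\cite{Ad}; we choose the averaging radius according to the level, as in
\cite{Le}. The exit time argument in Section~\ref{sec:proof} follows Acerbi and
Mingione \cite{AM}, and its localization by a distance weight is borrowed from
proofs of Gehring's lemma, see \cite{Iw98}.

\subsection{Assumptions}
Let $F:\Omega\times\R^{N\times d}\to\R$ and its gradient $F_\eta$ in the second
variable be Carath\'eodory maps, normalized by $F(x,0)=0$. The following
conditions, like \eqref{growth}, are required for almost all points of $\Omega$
and all $\eta,\xi\in\R^{N\times d}$.

First, $F_\eta$ is the asymptotic operator of $\cA$ and is uniformly continuous
in $x$. This means that for each $\varepsilon>0$ there are
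$\Lambda(\varepsilon),\delta(\varepsilon)>0$ with
\begin{align}
|F_\eta(x,\eta)-\cA(x,\eta)|&\le\varepsilon|\eta|^{p-1}
&&\text{if }|\eta|\ge\Lambda(\varepsilon),\label{asym}\\
|F_\eta(x,\eta)-F_\eta(y,\eta)|&\le\varepsilon|\eta|^{p-1}
&&\text{if }|x-y|\le\delta(\varepsilon).\label{cont}
\end{align}
In particular $F_\eta(x,\eta)=\lim_{t\to\infty}t^{1-p}\cA(x,t\eta)$. Together
with \eqref{growth} this gives, for $t\ge0$,
\begin{equation}\label{hom}
\begin{gathered}
F(x,t\eta)=t^pF(x,\eta),\qquad |F_\eta(x,\eta)|\le\alpha_1|\eta|^{p-1},\\
\alpha_0|\eta|^p\le F_\eta(x,\eta)\cdot\eta=pF(x,\eta)\le\alpha_1|\eta|^p.
\end{gathered}
\end{equation}
Second, $F(x,\cdot)$ is of class $C^2$ away from the origin and
\begin{equation}\label{hess}
0\le F_{\eta\eta}(x,\eta)\cdot(\xi\otimes\xi)\le\alpha_1|\eta|^{p-2}|\xi|^2
\qquad(\eta\ne0).
\end{equation}
Third, the splitting condition holds:
\begin{equation}\label{split}
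F_\eta(x,\eta)=A(x,\eta)\,\eta\,b(x),\qquad \alpha_0I\le b(x)\le\alpha_1I,
\end{equation}
where $A(x,\eta)$ is an $N\times N$ matrix and $b(x)$ is a symmetric
$d\times d$ matrix.

All of this is assumed in \cite[Section~1.1]{BKKM}. That paper also asks for
the lower bound $\alpha_0|\eta|^{p-2}|\xi|^2$ in \eqref{hess}, and for $A$ to be
symmetric with eigenvalues comparable to $|\eta|^{p-2}$. We need neither.

\subsection{Main result}

\begin{Thm}\label{main}
Assume \eqref{growth}--\eqref{split}. There are $q_0>p+2$, $R_0>0$ and $c>0$
with the following property. If $q\in(p,q_0)$,
$G\in L^{q/(p-1)}_{loc}(\Omega;\R^{N\times d})$ and
$v\in W^{1,p}_{loc}(\Omega;\R^N)$ solves \eqref{eqn}, then
\begin{equation}\label{final}
\fint_Q|\nabla v|^q\le c\left[1+\fint_{4Q}|G|^{q/(p-1)}
+\left(\fint_{4Q}|\nabla v|^p\right)^{q/p}\right]
\end{equation}
for every cube $Q$ of side less than $R_0$ with $4Q\subset\Omega$. The exponent
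$q_0$ depends only on $d,N,p,\alpha_0,\alpha_1$. In addition, $R_0$ depends on
the function $\delta$ in \eqref{cont}, and $c$ on the function $\Lambda$ in
\eqref{asym}.
\end{Thm}

\begin{Rem}\label{rem:q}
The proof allows any $q_0<p+2/(1-\alpha)$, with $R_0$ and $c$ depending on this
choice, whenever the decay estimate \eqref{decay} holds with the exponent
$\alpha\in(0,1)$. Every H\"older exponent of the comparison problem has this
property, see Section~\ref{app:holder}. Thus we also recover the whole range
$p<q<p+2/(1-\alpha)$ of \cite[Remark~2]{BKKM}.
\end{Rem}

\begin{Rem}\label{rem:c}
The dependence of $c$ on $\Lambda$ is not listed in \cite[Theorem~1]{BKKM}, but
it enters the comparison estimate of that paper as well. It cannot be avoided,
see Section~\ref{app:rate}.
\end{Rem}

Section~\ref{sec:aux} contains the notation and a consequence of convexity. In
Section~\ref{sec:comp} we estimate the energy above a given level, first for
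the comparison problem and then for $v$. Theorem~\ref{main} is deduced in
Section~\ref{sec:proof}. The appendix serves only to justify the two remarks.

\section{Auxiliary tools and notation}\label{sec:aux}

We write $B_r(x)$ for an open ball and $B_r=B_r(0)$. Concentric dilates of
balls and cubes are denoted by $tB$ and $tQ$. The letter $C$ stands for
constants that depend only on $d,N,p,\alpha_0,\alpha_1$. Besides basic
properties of Sobolev functions, we use only the direct method of the calculus
of variations, the Poincar\'e inequality on a sphere, Lebesgue's
differentiation theorem and Vitali's $5r$-covering lemma.

Call $x_0\in\Omega$ \emph{admissible} if \eqref{cont}--\eqref{split} hold with
$x=x_0$. Almost every point is admissible. We fix such a point and put
\[
f=F(x_0,\cdot),\qquad h_w=\sqrt{f(\nabla w)},\qquad \kappa=\min\{1,p-1\}.
\]
The function $f$ is convex and of class $C^1$, and
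\begin{equation}\label{holder}
|f'(\eta+\gamma\xi)-f'(\eta)|\le C\gamma^\kappa(|\eta|+|\xi|)^{p-1}
\qquad(0<\gamma\le1).
\end{equation}
Indeed, if $|\eta|\le2\gamma|\xi|$, the left side is at most
$C(\gamma|\xi|)^{p-1}$ by \eqref{hom}. Otherwise \eqref{hess} bounds it by
$C|\eta|^{p-2}\gamma|\xi|\le C|\eta|^{p-1-\kappa}(\gamma|\xi|)^\kappa$.

A map $u\in W^{1,p}(B;\R^N)$ is a \emph{minimizer} in the ball $B$ if it
minimizes $\int_Bf(\nabla w)$ among all $w\in u+W^{1,p}_0(B;\R^N)$. Minimizers
with given boundary values exist by the direct method. They are minimizers in
every smaller ball, and they are weak solutions of the comparison problem
\begin{equation}\label{EL}
\diver f'(\nabla u)=0\quad\text{in }B.
\end{equation}
The next lemma takes the place of uniform convexity.

\begin{Le}\label{lem:stab}
If $u$ is a minimizer in $B$ and $w\in u+W^{1,p}_0(B;\R^N)$, then
\[
\kappa\int_B(h_w-h_u)^2\le\int_Bf(\nabla w)-\int_Bf(\nabla u).
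\]
\end{Le}

\begin{proof}
Let $\xi,\eta\ne0$, $s=f(\xi)$ and $t=f(\eta)$. The matrix
$\zeta=(t/s)^{1/p}\xi$ satisfies $f(\zeta)=f(\eta)$, so convexity gives
$f'(\eta)\cdot\zeta\le f'(\eta)\cdot\eta=pt$. Hence
\[
f'(\eta)\cdot\xi\le p\,s^{1/p}t^{1-1/p}
\le(1-\kappa)s+(p-1-\kappa)t+2\kappa\sqrt{st}.
\]
The last step is the weighted inequality between the geometric and arithmetic
means of $s$, $t$ and $\sqrt{st}$ (this is the refined Young inequality of
\cite{KiMa}). Rearranging, we get
\[
\kappa\bigl(\sqrt{f(\xi)}-\sqrt{f(\eta)}\bigr)^2
\le f(\xi)-f(\eta)-f'(\eta)\cdot(\xi-\eta),
\]
which extends to all $\xi,\eta$ by continuity. Take $\xi=\nabla w$,
$\eta=\nabla u$ and integrate. The last term drops out by \eqref{EL}.
\end{proof}

\section{Comparison}\label{sec:comp}

\subsection{Two estimates for the comparison problem}

\subsubsection{The homogeneous extension}
The splitting condition is used only in the following lemma. Its effect is that
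adding a small radial derivative to a tangential gradient costs no energy to
first order.

\begin{Le}\label{lem:decay}
There are $\alpha\in(0,1)$ and $M>0$, depending only on
$d,N,p,\alpha_0,\alpha_1$, such that every minimizer $u$ in $B_1$ satisfies
\begin{equation}\label{decay}
\int_{B_r}f(\nabla u)\le Mr^{d-p+p\alpha}\int_{B_1}f(\nabla u)
\qquad(0<r\le1).
\end{equation}
\end{Le}

\begin{proof}
For $p>d$ this is trivial with $\alpha=1-d/p$. Let $p\le d$, and suppose first
that $b(x_0)=I$. Put $E(r)=\int_{B_r}f(\nabla u)$, $\nu=x/|x|$ and
$T=\nabla u-\partial_\nu u\otimes\nu$. For almost every $r$ we have
$E'(r)=\int_{\partial B_r}f(\nabla u)$, and the trace of $u$ belongs to
$W^{1,p}(\partial B_r;\R^N)$ and has tangential gradient $T$. Fix such an $r$.
Let $\bar u$ be the mean of $u$ on $\partial B_r$, and put $a=(u-\bar u)/r$.

Since $T\nu=0$, condition \eqref{split} gives $f'(T)\nu=0$. In other words,
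$f'(T)\cdot(e\otimes\nu)=0$ for all $e\in\R^N$. By convexity and
\eqref{holder}, it follows that $f(T)\le f(\nabla u)$ and, for $0<\gamma\le1$,
\begin{align*}
f(T+\gamma a\otimes\nu)-f(T)
&\le\gamma\bigl(f'(T+\gamma a\otimes\nu)-f'(T)\bigr)\cdot(a\otimes\nu)\\
&\le C\gamma^{1+\kappa}(|T|+|a|)^p.
\end{align*}
The Poincar\'e inequality gives
$\int_{\partial B_r}|a|^p\le C\int_{\partial B_r}|T|^p\le CE'(r)$. Therefore
\begin{equation}\label{sphere}
\int_{\partial B_r}f(T+\gamma a\otimes\nu)\le(1+C\gamma^{1+\kappa})E'(r).
\end{equation}

Define $w(tx)=\bar u+t^\gamma(u(x)-\bar u)$ for $x\in\partial B_r$ and
$0<t\le1$. Then $\nabla w(tx)=t^{\gamma-1}(T+\gamma a\otimes\nu)(x)$. As
$d-p+p\gamma>0$, the map $w$ belongs to $W^{1,p}(B_r;\R^N)$, and it has the
same trace as $u$. Minimality, homogeneity and \eqref{sphere} yield
\[
E(r)\le r\int_0^1t^{d-1+p(\gamma-1)}\,dt
\int_{\partial B_r}f(T+\gamma a\otimes\nu)
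\le\frac{1+C\gamma^{1+\kappa}}{d-p+p\gamma}\,rE'(r).
\]
Because $\kappa>0$, we can fix $\gamma$ so small that the last fraction is at
most $1/(d-p+p\alpha)$ with $\alpha=\gamma/2$. Since $E$ is absolutely
continuous, $r^{-(d-p+p\alpha)}E(r)$ is then nondecreasing. This is
\eqref{decay} with $M=1$.

For general $b=b(x_0)$ put $S=(b/\alpha_1)^{1/2}$ and
$\sigma=(\alpha_0/\alpha_1)^{1/2}$, so that
$B_{\sigma r}\subset SB_r\subset B_r$. The map $u\circ S$ is a minimizer in
$B_1$ for the integrand $\tilde f(\xi)=f(\xi S^{-1})$. This integrand satisfies
\eqref{hom} and \eqref{hess} with comparable constants, and
$\tilde f'(\xi)=\alpha_1A(x_0,\xi S^{-1})\,\xi$. The first case therefore gives
\[
\int_{B_{\sigma r}}f(\nabla u)\le\int_{SB_r}f(\nabla u)
\le r^{d-p+p\alpha}\int_{B_1}f(\nabla u).
\]
This proves \eqref{decay} with $M=\sigma^{-d}$ for radii up to $\sigma$. For
larger radii it is trivial.
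\end{proof}

From now on we fix any $\alpha\in(0,1)$ and $M$ for which \eqref{decay} holds
for all admissible $x_0$. We allow $C$ to depend on them, and we set
\[
\beta=\frac2{1-\alpha}>2.
\]

\subsubsection{The localized translation}

\begin{Le}\label{lem:trans}
If $u$ is a minimizer in $B_2$ and $z\in\R^d$, $|z|\le1/4$, then
\[
\int_{B_1}|h_u(x+z)-h_u(x)|^2\,dx\le C|z|^2\int_{B_2}f(\nabla u).
\]
\end{Le}

\begin{proof}
Choose $\theta\in C_c^\infty(B_2)$ with $\theta=1$ on $B_1$ and
$|\nabla\theta|\le2$, and let $\Phi(x)=x+\theta(x)z$. Then $\nabla\Phi=I+Z$,
where $Z=z\otimes\nabla\theta$ and $|Z|\le2|z|\le1/2$. Thus $\Phi$ is a
diffeomorphism of $B_2$, equal to the identity near $\partial B_2$, and
$\det\nabla\Phi\ge1/2$. The competitor $w=u\circ\Phi^{-1}$ has energy
\[
J(z):=\int_{B_2}f(\nabla w)
=\int_{B_2}f\bigl(\nabla u\,(I+Z)^{-1}\bigr)\det(I+Z).
\]

For fixed $\eta$, consider $X\mapsto f(\eta(I+X)^{-1})$ on the set of
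$d\times d$ matrices with $|X|\le1/2$. There $|\eta(I+X)^{-1}|$ is comparable
to $|\eta|$. By the chain rule, \eqref{hom} and \eqref{hess}, this function and
its first two derivatives are bounded by $Cf(\eta)$. The same then holds for
its product with $\det(I+X)$. Taylor's formula gives
\begin{gather}
|h_w^2\circ\Phi-h_u^2|\le C|z|\,h_u^2,\label{first}\\
J(z)+J(-z)-2J(0)\le C|z|^2J(0).\label{second}
\end{gather}
By \eqref{first} we have $|h_w\circ\Phi-h_u|\le C|z|h_u$. By minimality
$J(-z)\ge J(0)$, so Lemma~\ref{lem:stab} and \eqref{second} give
$\kappa\int_{B_2}(h_w-h_u)^2\le J(z)-J(0)\le C|z|^2J(0)$. Hence, in the norm of
$L^2(B_2)$,
\[
\|h_u\circ\Phi-h_u\|\le\|(h_u-h_w)\circ\Phi\|+\|h_w\circ\Phi-h_u\|
\le C|z|J(0)^{1/2}.
\]
It remains to recall that $\Phi(x)=x+z$ on $B_1$.
\end{proof}

\subsection{The energy above a given level}

\begin{Le}\label{lem:tail}
Let $u$ be a minimizer in a ball $2B$, and let
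$\fint_{2B}f(\nabla u)\le\mu^p$ with $\mu>0$. Then for every $k>0$
\[
\fint_B\bigl(h_u-(k\mu)^{p/2}\bigr)_+^2\le Ck^{-\beta}\mu^p.
\]
\end{Le}

\begin{proof}
By scaling we may assume $B=B_1$ and $\mu=1$. For $x\in B_1$ and $r\le1/4$ let
$m_r(x)=\fint_{B_r(x)}h_u$. Jensen's inequality, combined with
Lemma~\ref{lem:decay} in $B_1(x)$ and with Lemma~\ref{lem:trans}, gives
\[
m_r(x)\le(C_1r^{\alpha-1})^{p/2},\qquad\int_{B_1}(h_u-m_r)^2\le Cr^2.
\]
Define $r$ by $C_1r^{\alpha-1}=k$, so that $r^2=(C_1/k)^\beta$. If $r\le1/4$,
then $(h_u-k^{p/2})_+\le|h_u-m_r|$ and the claim follows. If $r>1/4$, it
follows from $\int_{B_1}h_u^2\le|B_2|\le Cr^2$.
\end{proof}

We now transfer this bound to a solution $v$ of \eqref{eqn}. Given $K\ge1$, put
\begin{equation}\label{defg}
\varepsilon=K^{-\beta},\qquad R_0=\delta(\varepsilon),\qquad
g=\left(\frac{|G|+\alpha_1\bigl(1+2\Lambda(\varepsilon)^{p-1}\bigr)}
{\varepsilon}\right)^{\frac1{p-1}}.
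\end{equation}
The number $K$ will be chosen at the end of Section~\ref{sec:proof}. No
constant $C$ depends on it.

\begin{Le}\label{lem:comp}
Let $2B\Subset\Omega$ be a ball with admissible centre $x_0$ and radius at most
$R_0$. If $\lambda>0$ and $\fint_{2B}(|\nabla v|+g)^p\le\lambda^p$, then
\[
\int_{B\cap\{|\nabla v|>K\lambda\}}|\nabla v|^p\le CK^{-\beta}\lambda^p|B|.
\]
\end{Le}

\begin{proof}
Let $u\in v+W^{1,p}_0(2B;\R^N)$ be a minimizer for $f=F(x_0,\cdot)$. With
$\mu=(\alpha_1/p)^{1/p}\lambda$ we have
$\fint_{2B}f(\nabla u)\le\fint_{2B}f(\nabla v)\le\mu^p$, and so
$\fint_{2B}|\nabla v-\nabla u|^p\le C\lambda^p$. Moreover,
\[
|f'(\nabla v)-\cA(x,\nabla v)+G|
\le2\varepsilon|\nabla v|^{p-1}+\varepsilon g^{p-1}\quad\text{a.e.\ in }2B.
\]
This follows from \eqref{cont}, together with \eqref{asym} where
$|\nabla v|\ge\Lambda(\varepsilon)$ and with \eqref{growth}, \eqref{hom}
elsewhere. We use in turn Lemma~\ref{lem:stab} and convexity, the system
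\eqref{eqn} tested with $v-u$, and H\"older's inequality:
\begin{align*}
\kappa\fint_{2B}(h_v-h_u)^2
&\le\fint_{2B}f'(\nabla v)\cdot(\nabla v-\nabla u)\\
&=\fint_{2B}\bigl(f'(\nabla v)-\cA(x,\nabla v)+G\bigr)\cdot(\nabla v-\nabla u)
\le C\varepsilon\lambda^p.
\end{align*}
Let $k=(\alpha_0/(4\alpha_1))^{1/p}K$ and $\ell=(k\mu)^{p/2}$. On the set
$\{|\nabla v|>K\lambda\}$ we have $h_v\ge2\ell$, and therefore
\[
|\nabla v|^p\le C(h_v-\ell)^2\le C(h_v-h_u)^2+C(h_u-\ell)_+^2.
\]
Integrate over the part of this set in $B$, and apply the previous estimate and
Lemma~\ref{lem:tail}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

Fix $q_0\in(p+2,p+\beta)$ and let $q\in(p,q_0)$. Let $K$, $R_0$ and $g$ be as
in \eqref{defg}, let $Q$ have side $R<R_0$, and let $U$ be the interior of
$4Q$. We may assume that the right side of \eqref{final} is finite. On $U$
define
\[
\rho=\frac{\dist(\cdot,\partial U)}R,\qquad W=\rho^{d/p}|\nabla v|,\qquad
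Y=\rho^{d/p}g,\qquad H=W+Y.
\]
Then $\rho\le2$ on $U$ and $\rho\ge1$ on $Q$. For $x\in U$ put
$r_x=R\rho(x)/2\le R$. On $B_{r_x}(x)$ we have
\begin{equation}\label{weight}
\rho(x)/2\le\rho\le2\rho(x).
\end{equation}
Consequently
\begin{equation}\label{start}
\fint_{B_r(x)}H^p\le\frac{40^d}{|B_1|R^d}\int_U(|\nabla v|+g)^p=:\lambda_0^p
\qquad\text{for }\frac{r_x}{10}\le r\le r_x.
\end{equation}

\emph{Step 1: a level set inequality.}
Let $\lambda>\lambda_0$, and let $x$ be an admissible Lebesgue point of $H^p$
with $H(x)>\lambda$. By \eqref{start} and continuity, there is a largest
$r\in(0,r_x]$ with $\fint_{B_r(x)}H^p=\lambda^p$. It satisfies $r<r_x/10$, and
the average is below $\lambda^p$ for all radii in $(r,r_x]$. Vitali's lemma
selects countably many disjoint balls $D_i=B_{r_i}(x_i)$ of this kind such that
the balls $5D_i$ cover almost all of $\{H>\lambda\}$. They satisfy
\begin{equation}\label{exit}
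\fint_{D_i}H^p=\lambda^p,\qquad\fint_{10D_i}H^p\le\lambda^p.
\end{equation}

Put $\lambda_i=(2/\rho(x_i))^{d/p}\lambda$ and $L=4^{d/p}K$. By \eqref{weight}
and \eqref{exit} we have $\fint_{10D_i}(|\nabla v|+g)^p\le\lambda_i^p$, and on
$5D_i$ the inequality $W>L\lambda$ implies $|\nabla v|>K\lambda_i$.
Lemma~\ref{lem:comp} with $B=5D_i$ gives
\[
\int_{5D_i\cap\{W>L\lambda\}}W^p
\le C\rho(x_i)^dK^{-\beta}\lambda_i^p|D_i|\le CK^{-\beta}\lambda^p|D_i|.
\]
The set $\{H\le\lambda/2\}$ contributes at most half of
$\int_{D_i}H^p=\lambda^p|D_i|$. Thus
$\lambda^p|D_i|\le2\int_{D_i\cap\{H>\lambda/2\}}H^p$. Since
$\{W>L\lambda\}\subset\{H>\lambda\}$, summation over $i$ gives
\begin{equation}\label{level}
\int_{\{W>L\lambda\}}W^p\le CK^{-\beta}\int_{\{H>\lambda/2\}}H^p
\qquad(\lambda>\lambda_0).
\end{equation}
For $\lambda\le\lambda_0$ we bound the left side by
$\int_UW^p\le C\lambda_0^p|U|$ instead.

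\emph{Step 2: integration.}
For $n\ge1$ let $I_n=\int_UW^p\min\{W,n\}^{q-p}$, which is finite. Multiply the
bounds of Step~1 by $(q-p)\lambda^{q-p-1}$ and integrate over $0<\lambda<n/L$.
Fubini's theorem and $L\ge1$ give
\[
L^{p-q}I_n\le C\lambda_0^q|U|+CK^{-\beta}\int_UH^p\min\{2H,n\}^{q-p}.
\]
As $H\le2\max\{W,Y\}$, the last integral is at most $4^q(I_n+\int_UY^q)$. Using
$q<q_0<p+\beta$, we arrive at
\[
I_n\le CK^{q_0-p}\lambda_0^q|U|
+C_2K^{q_0-p-\beta}\left(I_n+\int_UY^q\right),
\]
where $C$ and $C_2$ are independent of $K$, $q$ and $n$. The exponent
$q_0-p-\beta$ is negative, so we can now fix $K\ge1$ with
$C_2K^{q_0-p-\beta}\le1/2$. This also fixes $R_0$. We absorb $I_n$ and let
$n\to\infty$ to obtain
\[
\int_Q|\nabla v|^q\le\int_UW^q\le CK^{q_0-p}\lambda_0^q|U|+C\int_Ug^q.
\]
Finally,
$\lambda_0^q\le C\bigl(\fint_U|\nabla v|^p\bigr)^{q/p}+C\fint_Ug^q$ by
H\"older's inequality, and $g^q\le c(1+|G|^{q/(p-1)})$ by \eqref{defg}. This
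proves \eqref{final}, with one constant for all $q\in(p,q_0)$. \qed

\section{Appendix}

\subsection{H\"older exponents give decay}\label{app:holder}
This justifies Remark~\ref{rem:q}. Suppose that for some
$\alpha,\tau\in(0,1)$ and $M'>0$ all minimizers in $B_1$ satisfy
$[u]_{C^\alpha(B_\tau)}\le M'\|u\|_{W^{1,p}(B_1)}$. After subtracting the mean
of $u$, we may replace the right side by $CM'\|\nabla u\|_{L^p(B_1)}$. For
$r\le\tau/2$, test \eqref{EL} with $\theta^p(u-u(0))$, where $\theta$ is a
cut-off function between $B_r$ and $B_{2r}$. By \eqref{hom} and H\"older's
inequality,
\[
\int_{B_r}|\nabla u|^p\le Cr^{-p}\int_{B_{2r}}|u-u(0)|^p
\le C(M')^pr^{d-p+p\alpha}\int_{B_1}|\nabla u|^p.
\]
The radii $r>\tau/2$ are trivial, so \eqref{decay} holds with this $\alpha$.

\subsection{The constant must depend on $\Lambda$}\label{app:rate}
This justifies Remark~\ref{rem:c}. We use the example of Meyers \cite{Me}. Let
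$d=p=2$, $N=1$, $\nu=x/|x|$ and $a=\frac14I+\frac34\nu\otimes\nu$. The function
$v=|x|^{-1/2}x_1\in W^{1,2}(B_2)$ solves $\diver(a\nabla v)=0$, and $\nabla v$
is not in $L^4$ near the origin. Let $a_j\to a$ be mollifications, and let
$v_j\in v+W^{1,2}_0(B_2)$ solve $\diver(a_j\nabla v_j)=0$. The functions $v_j$
are smooth in $B_2$ and converge to $v$ in $W^{1,2}(B_2)$.

Choose $\chi_j\in C_c(\R^2;[0,1])$ equal to $1$ on $\nabla v_j(B_1)$. Then
$v_j$ solves \eqref{eqn} in $B_1$ with $G=0$ and
\[
\cA_j(x,\eta)=\chi_j(\eta)a_j(x)\eta+(1-\chi_j(\eta))\eta.
\]
These operators satisfy all the hypotheses of \cite{BKKM} with $\alpha_0=1/4$,
$\alpha_1=1$ and $F=|\eta|^2/2$. If \eqref{final} held for $q=4$ with $c$ and
$R_0$ independent of $j$, then $\nabla v$ would be in $L^4$ near the origin,
which is false.

\end{document}
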